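\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}
\pagestyle{plain}

\begin{center}
{\Large\bf An optimal relaxation law for the cosmological constant of interacting universes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
\noindent
We determine how fast the interaction with finitely many universes, or fields, can remove a cosmological constant. We first give a version of Bertolami's Curvature Principle in which the cosmological constant of one universe tends to zero for every vacuum energy, while a partner takes that energy up. In the radiation era, a phase transition of latent heat $\Delta$ at scale factor $a_*$ leaves, to first order, the residual $-\Delta\,(a_*/a)^{9/2}\cos[\frac32\ln(a/a_*)]$. We then prove that no homogeneous Hamiltonian model with minimally coupled matter and finitely many degrees of freedom does better: neither the exponent $9/2$ nor the unit amplitude can be improved. With $d$ extra degrees of freedom, a model that attains this exponent has a rescaled residual of mean square at least $1/(2d)$, and this bound is also optimal.
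\end{abstract}

\newpage
\section{Introduction}

In general relativity every form of energy curves spacetime, including the energy of the vacuum. Particle physics suggests a vacuum energy far larger than the observed curvature allows. Moreover, this energy changes at each cosmological phase transition. A dynamical solution of the cosmological constant problem must therefore cancel an arbitrary constant, and it must do so again, quickly enough, every time the constant changes.

Weinberg showed, under broad assumptions, that fields which settle to constant values cannot achieve the cancellation without tuning \cite{Weinberg}. Many mechanisms thus rely on fields that keep evolving. They include Dolgov's proposal and its recent developments \cite{Dolgov,AD}, vector models with a radiation-like attractor \cite{EK}, and the self-tuning and well-tempered scalar-tensor theories \cite{Fab,AL}. Niedermann and Padilla extended the obstruction by using unitarity on Minkowski and de Sitter backgrounds \cite{NP}. Conditional finite-time bounds have been obtained for a particular class of scalar-tensor models \cite{Bisabr}. As far as we know, there is no model-independent result on the \emph{speed} of the cancellation in a universe filled with radiation or matter.

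A different line of thought places the unwanted curvature in another universe \cite{Linde}. In Bertolami's Curvature Principle \cite{OB}, the curvature invariants of two universes evolve in a ``meta cosmic time'' under a quadratic Lagrangian, and it is argued that one of them is attracted to zero. The relaxation time is assumed to be microscopic, and at most of the order of a Hubble time. That dynamics is not coupled to the expansion. It also preserves phase-space volume, so its equilibria cannot be asymptotically stable. A later third-quantized version obtains a small cosmological constant for a coupling adjusted to the vacuum energy \cite{ABBR}.

In this work we prove an attractor theorem for any finite number of universes, with couplings that do not depend on the vacuum energy (Theorem~\ref{th:model}). Our main result is that the relaxation law of this model is the best possible among all finite Hamiltonian models (Theorem~\ref{th:bound}). It assumes neither positivity of the energy nor a scaling symmetry, and so applies to adjustment mechanisms in a single universe as well. We also find how much can be gained by adding universes (Theorem~\ref{th:mean}), and give a bound for an era of finite length (Theorem~\ref{th:finite}).

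Several ingredients are known. We use the four-volume time of unimodular gravity \cite{HT}, and couplings that depend on such a time were studied in Ref.~\cite{Magueijo}. Cosmological attractors are reconciled with Liouville's theorem in Refs.~\cite{Liouville}. The relation between causal response and the Poisson bracket is due to Peierls \cite{Peierls}. The closest antecedent of our exponent is the pairing of Lyapunov exponents in uniformly damped Hamiltonian systems \cite{Pairing}, which can be seen in the eigenvalues of scalar-field scaling solutions \cite{CLW}. Pairing implies that slow modes exist. It does not say whether a phase transition excites them, or whether they show up in the expansion rate. We prove that both must happen, and find the least possible amplitude.

\section{The Model}

Let our universe be homogeneous, isotropic and spatially flat, with scale factor $a$ and Hubble rate $H$. We set $8\pi G=1$, $N=\ln a$ and $V=a^3$. Its energy density is
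\begin{equation}
E=\rho_v+\rho~,\qquad \rho=\rho_0\,a^{-n}~,\qquad \rho_0>0~,\quad 0<n<6~,
\end{equation}
where the vacuum energy $\rho_v$ has any size and sign. An observer who uses the Friedmann equation infers the cosmological constant
\begin{equation}
\Lambda=3H^2-\rho~.
\end{equation}
The curvature invariant of Ref.~\cite{OB}, evaluated on the corresponding maximally symmetric vacuum, is $I=8\Lambda^2/3$. By a phase transition of latent heat $\Delta$ we mean the instantaneous change $(\rho_v,\rho)\to(\rho_v-\Delta,\rho+\Delta)$, which conserves energy. The following numbers will recur:
\begin{equation}
\beta=\frac{6-n}{4}~,\qquad \gamma=\beta+n=\frac{3(n+2)}{4}~,\qquad k=\beta+\gamma=\frac{n+6}{2}~.
\end{equation}
For radiation $\beta=1/2$, $\gamma=9/2$ and $k=5$.

\paragraph{Meta time and Lagrangian.}
We identify the meta time $T$ with four-volume, $dT=V\,dt$, where $t$ is cosmic time. A prime denotes $d/dT$, so that $V'=3H$. As in Ref.~\cite{OB}, each partner universe is described by a single degree of freedom and the Lagrangian is quadratic in the main variables. We take these variables to be volumes, so that the expansion rate enters as a velocity.

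There are $d\geq1$ partners. One of them is described by its four-volume $\tau>0$ and its conjugate cosmological constant $\Lambda_p$. Our universe and the other $d-1$ partners are described by variables $X_1,\dots,X_d$ whose mean is $V$. The action is
\begin{align}
S&=\int dT\,\big[\mathcal L-E(V)+\Lambda_p(1-\tau')\big]~,\label{action}\\
\mathcal L&=\frac{m}{2d}\sum_{j=1}^d\Big(X_j'^{\,2}-\mu_j\frac{X_j^2}{\tau^2}\Big)+\frac{m\eta}{2k^2}\,\frac{V^2}{\tau^2}~,\nonumber
\end{align}
and the lapse contained in $dT$ is to be varied. The function $\mathcal L$ is the sum of the Einstein--Hilbert term $-V'^2/3$ and the terms that describe the partners and the interaction. We parametrize the couplings by arbitrary frequencies $\omega_j>0$:
\begin{equation}
\frac1\sigma=\frac1d\sum_j\frac{1}{\beta^2+\omega_j^2}~,\quad
\kappa=\frac{3\sigma}{2k}~,\quad \eta=\sigma-\kappa~,\quad m=\frac n\kappa~,\quad
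\mu_j=\frac14+\frac{\omega_j^2}{k^2}~.
\end{equation}
They are dimensionless and involve neither $\rho_v$ nor $\rho_0$.

\begin{theorem}\label{th:model}
Take any $\rho_v$, any initial values of $X_j$ and $X_j'$ with $V>0$ and $\tau>0$, and finitely many phase transitions that leave $\rho_0>0$. The solution of (\ref{action}) exists for all later cosmic time. As $t\to\infty$,
\begin{equation}
a\to\infty~,\qquad \Lambda=O(a^{-\gamma})~,\qquad \Lambda_p\to\rho_v~,
\end{equation}
where $\rho_v$ is the final vacuum energy. There is a solution with $\Lambda\equiv0$. To first order in $\Delta$, a transition at $N=M$ on this solution produces
\begin{equation}\label{response}
\Lambda=-\frac{\Delta\,e^{-\gamma u}}{d}\sum_j\frac{\sigma}{\beta^2+\omega_j^2}
\Big[\cos\omega_ju+\frac{\beta\gamma-\omega_j^2}{k\,\omega_j}\sin\omega_ju\Big]~,\qquad u=N-M~.
\end{equation}
\end{theorem}

\begin{proof}
Variation of $\Lambda_p$ gives $\tau'=1$, and we choose the origin of $T$ so that $\tau=T$. Variation of the lapse gives
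\begin{equation}\label{constraint}
\Lambda_p=E+\sum_jX_j'\frac{\partial\mathcal L}{\partial X_j'}-\mathcal L~.
\end{equation}
The remaining equations are
\begin{equation}
X_j''+\mu_j\frac{X_j}{T^2}=\frac{\eta V}{k^2T^2}+\frac{n\rho}{3mV}~,
\end{equation}
together with the $\tau$ equation, which follows from these and (\ref{constraint}). Thus $\rho_v$ affects only $\Lambda_p$.

Put $s=(\ln T)/k$ and $X_j=T^{3/k}x_j(s)$, and let $x$ be the mean of the $x_j$. Define $x_*$ by $x_*^{2k/3}=k^2\rho_0/3$. We have $6-k=2\beta$ and $k^2/4-3(k-3)=\beta^2$. With a dot denoting $d/ds$, it follows that
\begin{equation}\label{osc}
\ddot x_j+2\beta\dot x_j+(\beta^2+\omega_j^2)\,x_j=\eta x+\kappa x\Big(\frac{x_*}{x}\Big)^{2k/3}~,
\end{equation}
and
\begin{equation}\label{ratio}
\frac{3H^2}{\rho}=\Big(\frac{x}{x_*}\Big)^{2k/3}\Big(1+\frac{\dot x}{3x}\Big)^2~,\qquad N=s+\frac13\ln x~.
\end{equation}
Consider the potential
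\begin{equation}
U=\frac1{2d}\sum_j(\beta^2+\omega_j^2)\,x_j^2-\frac\eta2x^2+\frac{3\kappa}{n}\,x_*^{2k/3}x^{-n/3}~.
\end{equation}
By the Cauchy--Schwarz inequality, $d^{-1}\sum_j(\beta^2+\omega_j^2)x_j^2\geq\sigma x^2$. Since $\eta<\sigma$, the quadratic part of $U$ is positive definite. Hence $U$ is strictly convex on $x>0$ and diverges both at infinity and as $x\to0$. Its only critical point is $x_{j*}=\sigma x_*/(\beta^2+\omega_j^2)$, at which $x=x_*$ and $\Lambda=0$.

Equation (\ref{osc}) gives
\begin{equation}
\frac{d}{ds}\Big(\frac1{2d}\sum_j\dot x_j^2+U\Big)=-\frac{2\beta}{d}\sum_j\dot x_j^2~.
\end{equation}
The motion therefore stays in a compact subset of $\{x>0\}$ and exists for all later $s$. A transition changes $x_*$ and leaves $x_j$ and $\dot x_j$ continuous. After the last one, LaSalle's invariance principle gives convergence to $x_{j*}$.

The derivative of the right-hand side of (\ref{osc}) at $x_*$ is $\sigma-2k\kappa/3=0$. The linearized equations are thus decoupled oscillators with exponents $-\beta\pm i\omega_j$. The linearization is diagonalizable and the remainder is quadratic, so $x_j-x_{j*}$ and $\dot x_j$ are $O(e^{-\beta s})$. By (\ref{ratio}), $\Lambda/\rho=O(a^{-\beta})$. Since $k>3$, the cosmic time $\int dT/V$ diverges. All terms in (\ref{constraint}) other than $\Lambda_p$ and $\rho_v$ are $O(T^{6/k-2})$ and tend to zero.

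Finally, a small transition multiplies every $x_{j*}$ by $1+\epsilon$, where $\epsilon=3\Delta/(2k\rho(M))$. The displacements from the new equilibrium are
\[
\delta x_j=-\epsilon\,x_{j*}\,e^{-\beta u}\Big(\cos\omega_ju+\frac{\beta}{\omega_j}\sin\omega_ju\Big)~.
\]
Inserting them in the linearized form of (\ref{ratio}), $\Lambda/\rho=2(k\,\delta x+\delta\dot x)/(3x_*)$, gives (\ref{response}).
\end{proof}

If $\omega_j^2=\beta\gamma$ for all $j$, Eq.~(\ref{response}) reduces to
\begin{equation}\label{optimal}
\Lambda=-\Delta\Big(\frac{a_*}{a}\Big)^{\gamma}\cos\Big(\sqrt{\beta\gamma}\,\ln\frac{a}{a_*}\Big)~,\qquad a_*=e^M~.
\end{equation}
For two universes and radiation ($d=1$, $n=4$), this choice gives
\[
\mathcal L=\frac83V'^2-\frac{18}{25}\,\frac{V^2}{\tau^2}~.
\]
The model is then the homogeneous sector of a local, generally covariant theory. With signature $(-+++)$, a timelike vector $A^\mu$ and $u^\mu=A^\mu/\sqrt{-A_\nu A^\nu}$, its action is
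\begin{equation}\label{covariant}
S=\int d^4x\sqrt{-g}\,\Big[\frac R2+3(\nabla_\mu u^\mu)^2+\frac{18}{25A_\mu A^\mu}+\Lambda_p(1-\nabla_\mu A^\mu)\Big]+S_m~.
\end{equation}
Indeed, $A^\mu=(\tau/V)u^\mu$ with comoving $u^\mu$ gives $\nabla_\mu u^\mu=V'$, $\nabla_\mu A^\mu=\tau'$ and $A_\mu A^\mu=-\tau^2/V^2$.

\paragraph{The time scale of relaxation.}
We now ask whether some other interaction could improve on (\ref{optimal}). Call a homogeneous model \emph{finite} if it has the following two properties.

(i) The fluid and the vacuum are minimally coupled, so that they enter the action only through $-\int E\,dT$.

(ii) Near the expanding solution under study, solving the constraints and using $N$ as time gives
\begin{equation}\label{reduced}
S=\int\Big[\sum_{i=1}^dp_i\,dq_i-h\big(q,p,N,E(N)\big)\,dN\Big]~,
\end{equation}
with $d<\infty$ and $h$ smooth.

General relativity has $d=0$ and $h=2V\sqrt{3E}$. Any reparametrization-invariant model with finitely many canonical variables and a single constraint of the form $F+E=0$ is finite. Indeed, the derivative of $F$ with respect to the momentum conjugate to $V$ is $V'\neq0$, so the constraint can be solved for that momentum. This covers (\ref{action}), with the same $d$. It also covers the regular branches of scalar-tensor, vector-tensor and higher-curvature cosmologies. No sign is imposed on any kinetic term.

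Eliminating variables through their own equations does not change $\delta S/\delta E$. Hence, on solutions,
\begin{equation}\label{hE}
h_E\equiv\frac{\partial h}{\partial E}=\frac{dT}{dN}=\frac VH~.
\end{equation}
Fix an expanding solution on $N\geq0$ and define
\[
z(N)=\Big(\frac{V}{6H^3}\Big)^{1/2}\propto\Big(\frac aH\Big)^{3/2}~.
\]
We assume that there are constants $C,b>0$ such that
\begin{equation}\label{growth}
\frac{z(L)}{z(M)}\leq C\,e^{-(n+b)(M-L)}\qquad\text{for } 0\leq L\leq M~.
\end{equation}
If $3H^2\propto\rho$, then $z\propto a^\gamma$ and (\ref{growth}) holds with $b=\beta$. It still holds if $3H^2/\rho$ merely stays between two positive constants.

Let $\delta\Lambda(N)$ be the first-order change of $\Lambda$ caused by a transition at $N=M$, with the earlier history unchanged. We define the rescaled residual
\begin{equation}
K(N,M)=\frac{z(N)}{z(M)}\,\frac{\delta\Lambda(N)}{\Delta}~.
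\end{equation}
In the radiation era this is $(a/a_*)^{9/2}\,\delta\Lambda/\Delta$.

\begin{theorem}\label{th:bound}
In every finite model, on every background obeying (\ref{growth}), either $K(\cdot,M)$ is unbounded on $[M,\infty)$ for some $M$, or
\begin{equation}\label{main}
\liminf_{M\to\infty}\ \limsup_{N\to\infty}\,|K(N,M)|\geq1~.
\end{equation}
In both cases $\sup_M\limsup_N|K(N,M)|\geq1$. For every $d\geq1$ and $0<n<6$, the model with response (\ref{optimal}) attains equality.
\end{theorem}

\begin{proof}
We first compute the response. A change $\delta E$ that begins at $M$ adds $h_E\,\delta E$ to the Hamiltonian. First-order canonical perturbation theory gives
\[
\delta h_E(N)=h_{EE}\,\delta E(N)+\int_M^N\{h_E(N),h_E(L)\}\,\delta E(L)\,dL~.
\]
In the bracket, both quantities are regarded as functions of the initial data of the unperturbed flow. By (\ref{hE}), $\delta(3H^2)=-z^{-2}\,\delta h_E$. Define
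\begin{equation}
W(N,L)=\frac{\{h_E(L),h_E(N)\}}{z(N)\,z(L)}~.
\end{equation}
This kernel is continuous and \emph{antisymmetric}. It has \emph{rank at most $2d$}, because the bracket is a bilinear form in two gradients with $2d$ components each.

For a transition, $\delta\rho=\Delta e^{-n(N-M)}$ and $\delta E=\Delta\,e_M(N)$, where $e_M(N)=e^{-n(N-M)}-1$. The function $Y(N,M)=z(M)K(N,M)$ is therefore
\begin{equation}\label{Y}
Y=-\frac{h_{EE}}{z(N)}\,e_M(N)-z(N)\,e^{-n(N-M)}+\int_M^NW(N,L)\,z(L)\,e_M(L)\,dL~.
\end{equation}
We use this formula to extend $Y$ and $K$ to all $N,M\geq0$. It shows that
\begin{equation}\label{diag}
K(M,M)=-1~.
\end{equation}
Splitting the integral at $L=0$, we can write
\begin{equation}\label{split}
Y(N,M)=Y_0(N)+e^{nM}Y_1(N)-\int_0^MW(N,L)\,z(L)\,e_M(L)\,dL~,
\end{equation}
where $Y_0$ and $Y_1$ do not depend on $M$. Differentiation gives
\begin{equation}\label{ode}
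\partial_M(\partial_M-n)\,Y(N,M)=-n\,z(M)\,W(N,M)~.
\end{equation}

Suppose now that $K(\cdot,M)$ is bounded for each $M$. We do not assume that the bound is uniform in $M$, but antisymmetry will make it so. By (\ref{split}), the functions $Y(\cdot,M)$ span a finite-dimensional space, all of whose elements are bounded. Such a space is closed under pointwise limits, and so contains the derivatives of $Y$ with respect to $M$. By (\ref{ode}), each $W(\cdot,M)$ is bounded.

Choose a basis $f_1,\dots,f_r$ of the span of the $W(\cdot,M)$, with $r\leq2d$, and write
\[
W(N,M)=\sum_{\alpha=1}^rf_\alpha(N)\,\hat f_\alpha(M)~.
\]
The $f_\alpha$ are bounded. Since they are independent, there are points $N_1,\dots,N_r$ at which the matrix $f_\alpha(N_i)$ is invertible. Each $\hat f_\alpha(M)$ is then a fixed linear combination of the numbers $W(N_i,M)=-W(M,N_i)$. Hence the $\hat f_\alpha$ are bounded too.

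Equation (\ref{split}), taken at two values of $M$, now shows that $Y_0$ and $Y_1$ are bounded. By (\ref{growth}), both $1/z(M)$ and $e^{nM}/z(M)$ are $O(e^{-bM})$. Dividing (\ref{split}) by $z(M)$, we obtain, uniformly in $N$,
\begin{equation}\label{factor}
K(N,M)=f(N)\cdot\psi(M)+O(e^{-bM})~,\qquad
\psi(M)=-\int_0^M\frac{z(L)}{z(M)}\,e_M(L)\,\hat f(L)\,dL~.
\end{equation}
For $L\leq M$ we have $0\leq e_M(L)\leq e^{n(M-L)}$. Thus (\ref{growth}) implies that $\psi$ is a bounded function with values in $\mathbb R^r$.

If (\ref{main}) failed, there would be $\epsilon>0$ and $M_i\to\infty$ with $\limsup_N|K(N,M_i)|\leq1-\epsilon$. Pass to an increasing subsequence along which $\psi(M_i)$ converges. By (\ref{factor}), for $i$ large enough and all $j>i$,
\begin{equation}\label{echo}
|K(M_j,M_i)-K(M_j,M_j)|<\epsilon/2~.
\end{equation}
Together with (\ref{diag}), this gives $|K(M_j,M_i)|>1-\epsilon/2$ for all $j>i$, a contradiction.

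For the response (\ref{optimal}), $K=-\cos[\sqrt{\beta\gamma}\,(N-M)]$, so equality holds.
\end{proof}

Equation (\ref{echo}) is a recurrence. Once the factor $(H/a)^{3/2}$ is removed, the residual of an old transition keeps returning to the size that it had when the transition took place.

The theorem also excludes nonlinear estimates. Suppose that, on a background with $\Lambda=0$, one had $|\Lambda|\leq C_M|\Delta|(a_*/a)^\Gamma$ for every $M$ and all small $\Delta$, with $\Gamma>\gamma$. Dividing by $\Delta$ and letting $\Delta\to0$ would give $K(N,M)\to0$ for every $M$, which is impossible.

\paragraph{The number of universes.}
The bound (\ref{main}) does not depend on $d$. Additional universes can, however, make the recurrences rare. Define the mean square
\begin{equation}
\langle K^2\rangle=\limsup_{N_1\to\infty}\ \limsup_{N_2\to\infty}\
\frac{1}{N_1(N_2-N_1)}\int_0^{N_1}dM\int_{N_1}^{N_2}dN\,K(N,M)^2~.
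\end{equation}

\begin{theorem}\label{th:mean}
Under the assumptions of Theorem~\ref{th:bound}, if $K(\cdot,M)$ is bounded for every $M$, then $d\geq1$ and $\langle K^2\rangle\geq1/(2d)$. For each $d$, the number $1/(2d)$ is the infimum over such models.
\end{theorem}

\begin{proof}
Equations (\ref{diag}) and (\ref{factor}) exclude $r=0$, so $d\geq1$. The error term in (\ref{factor}) does not contribute to $\langle K^2\rangle$. Choose $L_i\to\infty$ such that the averages of the matrices $ff^{\sf T}$ and $\psi\psi^{\sf T}$ over $[0,L_i]$ converge, to ${\sf F}$ and ${\sf P}$ respectively. Take $N_1=L_i$ and $N_2=L_j$, and let first $j$ and then $i$ tend to infinity. This gives $\langle K^2\rangle\geq{\rm tr}({\sf FP})$.

Consider the operator with kernel $f(N)\cdot\psi(M)$ on $L^2([0,L_i],dN/L_i)$. Its rank is at most $2d$. Its trace tends to $-1$, by (\ref{diag}) and (\ref{factor}). Its squared Hilbert--Schmidt norm tends to ${\rm tr}({\sf FP})$. The Cauchy--Schwarz inequality for the singular values gives, for any operator of finite rank,
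\begin{equation}\label{rank}
|{\rm tr}\,{\sf O}|^2\leq{\rm rank}({\sf O})\,\|{\sf O}\|_{\rm HS}^2~.
\end{equation}
Hence $1\leq2d\,{\rm tr}({\sf FP})$.

For sharpness, take the $\omega_j$ in (\ref{response}) to be distinct, so that the cross terms average to zero. As they all approach $\sqrt{\beta\gamma}$, each of the $d$ oscillations has amplitude tending to $1/d$. Then $\langle K^2\rangle\to1/(2d)$.
\end{proof}

A real era contains only finitely many e-folds. A bound of order $d^{-1/2}$ survives in that case, provided the response does not vary too abruptly. The proof uses the standard fact that a matrix close to the identity has large rank \cite{Alon}.

\begin{theorem}\label{th:finite}
Let $\ell>0$, and let a finite model with $d\geq1$ have $3H^2\propto a^{-n}$ for $0\leq N\leq8d(\ell+1)$. Suppose that $|W|\leq B$ in this era. Then there are $M$ and $N\geq M+\ell$ in the era such that
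\begin{equation}
|K(N,M)|\geq\frac{c_n}{(1+B)^2\sqrt d}~,
\end{equation}
where $c_n>0$ depends only on $n$.
\end{theorem}

\begin{proof}
All constants below depend only on $n$. Let $\epsilon$ be the maximum of $|K|$ over the pairs in the era with $N-M\geq\ell$. Since $z\propto e^{\gamma N}$, Eq.~(\ref{ode}) reads
\begin{equation}\label{ode2}
(\partial_M+\gamma)(\partial_M+\beta)\,K=-nW~.
\end{equation}
In particular, the hypothesis on $W$ follows from bounds on $K$ and its first two derivatives in $M$.

Let $\chi$ be a smooth cutoff of fixed shape, equal to $1$ below $\ell$ and to $0$ above $\ell+1$. Put $G(u)=\chi(u)(e^{-\beta u}-e^{-\gamma u})$ for $u\geq0$, and $G(u)=0$ for $u<0$. Then $G(0)=0$, the slope of $G$ at $0^+$ is $n$, and $(\partial_u+\gamma)(\partial_u+\beta)G=0$ on $(0,\ell)$. Multiply (\ref{ode2}) by $G(N-M)$, integrate by parts and use (\ref{diag}). For $N\geq\ell+1$ this gives
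\begin{equation}\label{sum}
\int G(N-M)\,W(N,M)\,dM=1+O(\epsilon)~.
\end{equation}

Set $J=4d$ and $N_i=\ell+\frac32+(i-1)(2\ell+2)$ for $i=1,\dots,J$. Let $\phi_i\geq0$ be a smooth bump of fixed shape, unit integral and width $\delta\leq1$, centred at $N_i$. Put $\theta_i(M)=\int\phi_i(N)G(N-M)\,dN$. Both functions are supported in $[N_i-\ell-\frac32,N_i+\frac12]$. These intervals lie in the era and are separated by gaps of length $\ell$.

The function $G$ is integrable, and its derivative is integrable and of bounded variation, uniformly in $\ell$. Hence $\theta_i$ and its first two derivatives have $L^1$ norms $O(1)$. Also $\|\theta_i-G(N-\cdot)\|_1=O(\delta)$ for $N$ in the support of $\phi_i$.

The matrix
\[
{\sf M}_{ij}=\iint\phi_i(N)\,W(N,M)\,\theta_j(M)\,dN\,dM
\]
has rank at most $2d$. By (\ref{sum}), ${\sf M}_{ii}=1+O(\epsilon+B\delta)$. For $i>j$, we use (\ref{ode2}) and move both derivatives onto $\theta_j$, which gives ${\sf M}_{ij}=O(\epsilon)$. For $i<j$, we first exchange the arguments of $W$ by antisymmetry. Moving the derivatives onto $\phi_i$ then gives ${\sf M}_{ij}=O(\epsilon/\delta^2)$.

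Choose $\delta$ to be a small constant divided by $1+B$. If $\epsilon$ exceeds a suitable small constant, there is nothing to prove. Otherwise ${\sf M}_{ii}\geq1/2$. Dividing each row by its diagonal entry gives a matrix with unit diagonal, whose other entries are bounded by $\epsilon_1=C(1+B)^2\epsilon$. Inequality (\ref{rank}) yields $J^2\leq2d\,(J+J^2\epsilon_1^2)$. Since $J=4d$, we conclude that $\epsilon_1\geq1/(2\sqrt d)$.
\end{proof}

\section{Discussion and Outlook}

The central idea of the Curvature Principle can be realized. Once the interaction is coupled to the expansion, the cosmological constant of one universe relaxes to zero and the vacuum energy ends up in a partner. The vacuum energy may have either sign and may change repeatedly. There is no conflict with Liouville's theorem, because the friction in (\ref{osc}) appears only after the variables are rescaled by a growing power of the four-volume.

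The same origin of the friction limits its strength. In any finite model, there are transitions whose residual decays no faster than $(H/a)^{3/2}$. This is $a^{-9/2}$ for radiation and, when the latent heat goes into dust, $a^{-15/4}$ in the matter era. In the radiation era the envelope of the invariant $I$ can thus fall at best as $a^{-9}$, with an e-folding time of $1/(9H)$. The requirement of Ref.~\cite{OB} that relaxation take no more than a Hubble time can be met in this sense. Permanent relaxation on a microscopic time scale cannot.

What matters for the expansion is the ratio $\Lambda/\rho$, whose envelope falls at best as $a^{-1/2}$ in the radiation era. Reducing it by a factor of one hundred takes an expansion by a factor of ten thousand. This holds for all the adjustment mechanisms that satisfy (i), (ii) and (\ref{growth}), however their functions are chosen. Adding universes lowers the typical residual by at most a factor of order $\sqrt d$, and does not lower the highest peaks.

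The model (\ref{action}) shows that these bounds are sharp, but it is not a complete cosmology. Its couplings are chosen to give the standard Friedmann equation for one fluid. For instance, the power-law dust solution of (\ref{covariant}) has $3H^2=25\rho/43$. The model contains no dark energy, and we have not examined its inhomogeneous perturbations or its quantum corrections. The lower bounds are unaffected by these limitations. They concern the homogeneous response of any finite model, which a complete theory of that kind must also possess.

Finally, the hypotheses show where faster relaxation could be sought. One may abandon causal evolution from initial data, as in vacuum energy sequestering \cite{KP} and its recent extra-dimensional versions \cite{KMP}. One may couple matter in a way that violates (i) or (ii). Or one may allow infinitely many homogeneous degrees of freedom, as in the dissipative baths proposed for unimodular gravity \cite{PPR}. For the Curvature Principle, the last option means an infinite number of interacting universes. Within a causal Hamiltonian dynamics of minimally coupled matter, no finite number of them can improve on (\ref{optimal}).

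\begin{thebibliography}{99}

\bibitem{Weinberg} S. Weinberg, {\it Rev. Mod. Phys.} {\bf 61} (1989) 1.

\bibitem{Dolgov} A.D. Dolgov, in {\it The Very Early Universe} (Cambridge University Press, 1983).

\bibitem{AD} E.V. Arbuzova and A.D. Dolgov, {\it Eur. Phys. J.} {\bf C85} (2025) 912; arXiv:2608.25860.

\bibitem{EK} V. Emelyanov and F.R. Klinkhamer, arXiv:1108.1995.

\bibitem{Fab} C. Charmousis, E.J. Copeland, A. Padilla and P.M. Saffin, {\it Phys. Rev. Lett.} {\bf 108} (2012) 051101.

\bibitem{AL} S. Appleby and E.V. Linder, arXiv:1805.00470.

\bibitem{NP} F. Niedermann and A. Padilla, arXiv:1706.04778.

\bibitem{Bisabr} Y. Bisabr, arXiv:2610.15636.

\bibitem{Linde} A.D. Linde, {\it Phys. Lett.} {\bf B200} (1988) 272.

\bibitem{OB} O. Bertolami, {\it Gen. Rel. Grav.} {\bf 40} (2008) 1891, arXiv:0705.2325.

\bibitem{ABBR} A. Alonso-Serrano, C. Bastos, O. Bertolami and S. Robles-P\'erez, arXiv:1207.6852.

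\bibitem{HT} M. Henneaux and C. Teitelboim, {\it Phys. Lett.} {\bf B222} (1989) 195; W.G. Unruh, {\it Phys. Rev.} {\bf D40} (1989) 1048.

\bibitem{Magueijo} J. Magueijo, ``Evolving laws and cosmological energy'', {\it Phys. Rev.} {\bf D108} (2023) 103514.

\bibitem{Liouville} G.N. Remmen and S.M. Carroll, arXiv:1309.2611; D. Sloan, arXiv:1407.3977.

\bibitem{Peierls} R.E. Peierls, {\it Proc. Roy. Soc. London} {\bf A214} (1952) 143.

\bibitem{Pairing} U. Dressler, {\it Phys. Rev.} {\bf A38} (1988) 2103; M.P. Wojtkowski and C. Liverani, {\it Commun. Math. Phys.} {\bf 194} (1998) 47; M. Gidea, R. de la Llave and T. M-Seara, arXiv:2508.14794.

\bibitem{CLW} E.J. Copeland, A.R. Liddle and D. Wands, {\it Phys. Rev.} {\bf D57} (1998) 4686.

\bibitem{Alon} N. Alon, {\it Combin. Probab. Comput.} {\bf 18} (2009) 3.

\bibitem{KP} N. Kaloper and A. Padilla, {\it Phys. Rev. Lett.} {\bf 112} (2014) 091304.

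\bibitem{KMP} J. Khoury, B. Muntz and A. Padilla, arXiv:2604.08659; arXiv:2608.12460.

\bibitem{PPR} P. Pellecchia, A. Perez and S. Ribisi, arXiv:2607.03272.

\end{thebibliography}

\end{document}
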